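\documentclass[aps,reprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\kk}{{\bf k}}
\newcommand{\qq}{{\bf q}}
\newcommand{\xx}{{\bf x}}
\newcommand{\uu}{{\bf u}}
\newcommand{\Tr}{\mbox{Tr}\,}
\newcommand{\tr}{\mbox{tr}\,}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}

\begin{document}
\title{Heterogeneous elasticity without mean fields:\\
Area, height and position of the boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heterogeneous-elasticity theory explains the boson peak of glasses by means of two mean-field schemes, the self-consistent Born and the coherent-potential approximation. Here the peak is derived from the stochastic equations of motion themselves, with all errors controlled.

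The first part deals with disorder of the mass type. It includes the longitudinal sector of the decoupled equations of heterogeneous elasticity and, in two dimensions, both sectors. We prove sum rules which hold at any contrast and enforce a peak without any cutoff. In three dimensions the reduced spectrum encloses equal areas above and below its high-frequency plateau. In two dimensions the area of the peak is the relative entropy of the density or compliance.

The second part deals with a fluctuating shear modulus in three dimensions. Below a finite contrast, which does not depend on the microstructure, $C(T)/T^3$ stays under the plateau at all temperatures. With a Debye cutoff $k_D$ and smooth disorder of large correlation length $\xi$, a boson peak exists at every contrast. Its height tends to the averaged local Debye coefficient, and its temperature is of order $vk_D/\ln(k_D\xi)$ rather than $v/\xi$.
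\end{abstract}

\maketitle

\section{Introduction}

A glass has more vibrational modes in the THz range than its sound velocities suggest. The excess appears as a maximum of the reduced density of states (DOS) $g(\omega)/\omega^2$ \cite{buchenau84} and of the reduced specific heat $C(T)/T^3$ \cite{zeller71}. Both maxima are called the boson peak.

Heterogeneous-elasticity theory attributes the peak to spatial fluctuations of the shear modulus \cite{schirm06}. As reviewed by Schirmacher and Ruocco \cite{review}, it is solved in self-consistent Born approximation (SCBA) for weak disorder and in coherent-potential approximation (CPA) for strong disorder \cite{kohler13}. In both schemes a larger correlation length $\xi$ raises the peak and lowers its frequency \cite{schirm07,review}. The theory has been compared with simulations \cite{marruzzo13} and remains in use for interpreting measured spectra \cite{festi26}. Recent simulations agree with its low-frequency scaling, but also find a non-phononic contribution to the peak \cite{lerner26}. Other authors regard the peak as a broadened van-Hove singularity \cite{taraskin01,chumakov11}.

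In this debate it matters which features belong to the model and which to the approximations. The CPA is known to have produced a spurious peak for percolating lattices \cite{review}. Moreover, both schemes contain wavenumber cutoffs.

The closest earlier work on this question is that of Gurarie and Altland \cite{ga05}. Following Chalker, they noted that the reduced DOS of a random continuum starts at the Debye level and ends on a plateau, given by the averaged local Debye coefficient. They expanded around these two limits. For a random density or bulk modulus in $d=3$ they found that the plateau is approached from above, and inferred a peak near $v/\xi$, where $v$ is the sound velocity. For a random shear modulus they found an approach from below, and expected a broad maximum somewhere between $v/\xi$ and the Debye frequency. This distinction between two types of disorder is theirs. Their expansions, however, do not control the range $\omega\sim v/\xi$ and do not locate the broad maximum. For $d=2$ they left open whether there is a maximum or a minimum.

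We prove the following statements.
\begin{itemize}
\item[($i$)] For mass-type disorder of any contrast in $d=3$ the areas above and below the plateau are equal, Eq.~(\ref{area3}). The area of the peak has the explicit lower bound (\ref{areabound}).
\item[($ii$)] In $d=2$ the area of the peak is an entropy, Eq.~(\ref{area2}). This decides the question of Ref.~\cite{ga05} in favor of a maximum. It applies to the full spectrum of the equation of motion of Ref.~\cite{review}.
\item[($iii$)] For shear disorder of small but finite contrast in $d=3$, with any microstructure, the specific heat is below the plateau at all temperatures, Eq.~(\ref{nopeak}).
\item[($iv$)] With a Debye cutoff, smooth shear disorder of any contrast has a boson peak once $k_D\xi$ is large. Its height and position are given by Eq.~(\ref{bp}).
\end{itemize}
Statement ($iv$) turns the central prediction of Ref.~\cite{review} into a theorem and corrects its dependence on $\xi$.

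Section II treats mass-type disorder and contains ($i$) and ($ii$). Section III treats the fluctuating shear modulus and contains ($iii$) and ($iv$). In section IV we compare with the mean-field results and state what remains open.

\section{Mass-type disorder and the area rule}

\subsection{Reduced spectra}

We put $\hbar=k_B=1$. All coefficient fields are stationary and ergodic, and they lie between two positive constants. The spectral measure $\mu$ of a field $f$ is defined by $\langle\delta f(\xx)\delta f(0)\rangle=\int e^{i\qq\cdot\xx}d\mu(\qq)$, with $\delta f=f-\langle f\rangle$. We need the two partial variances
\be\label{variances}
V(t)=\int\min(1,tq^2)\,d\mu,\quad
\bar V(t)=\int\frac{d\mu}{\sqrt{1+tq^2}}\,.
\ee
The first vanishes for $t\to0$. The second vanishes for $t\to\infty$, because ergodicity gives $\mu(\{0\})=0$.

The letters $a$ and $A$ denote positive constants which may change from line to line. We write $x\lesssim y$ for $x\le Ay$, and $x\asymp y$ if also $y\lesssim x$. The spaces $H^s$ are the usual Sobolev spaces.

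Tr denotes the disorder-averaged trace per volume. It is cyclic and obeys the H\"older inequalities. The min-max principle holds if the dimension of a subspace is taken to be the Tr of its projector \cite{pastur92,fack86}. We put $\|X\|_2^2=\Tr X^\dagger X$. For $d\le3$ the delta function lies in $H^{-2}$. So for $X:H^{-2}\to H^2$ the matrix trace of the kernel at the origin, $[X]=\tr X(0,0)$, is well defined.

Let $H$ be the dynamical operator, with eigenvalues $\omega^2$, and $N(\lambda)$ its integrated DOS. The heat trace and the specific heat are
\be
Z(t)=\Tr e^{-tH},\qquad C(T)=\int g(\omega)\,c(\omega/T)\,d\omega,
\ee
with
\be
c(x)=\frac{(x/2)^2}{\sinh^2(x/2)}=\prod_{n\ge1}\Big(1+\frac{x^2}{4\pi^2n^2}\Big)^{-2}.
\ee
The product shows that $c(x)=\int_0^\infty p(S)e^{-Sx^2}dS$ with a probability density $p$. All positive and negative moments of $p$ are finite, since $c$ is analytic at $0$ and decays exponentially.

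We define the reduced quantities
\be
\hat g(\omega)\propto\frac{g(\omega)}{\omega^{d-1}},\quad
r(t)=(4\pi t)^{d/2}Z(t),\quad R(T)\propto\frac{C(T)}{T^d}\,.
\ee
They are normalized such that, for a homogeneous medium, each equals the Debye coefficient $W=\sum v^{-d}$, summed over the branches. Then $R$ is a positive average of $\hat g$, and
\be\label{mix}
R(T)=\int_0^\infty\tilde p(S)\,r(S/T^2)\,dS
\ee
with the probability density $\tilde p\propto S^{-d/2}p$. The plateau $W_\infty$ is the disorder average of the Debye coefficient formed with the local coefficients. Quantities belonging to the flat spectrum $\hat g=W_\infty$ carry the index $\infty$.

Finally, the heat trace follows from $Y(z)=\Tr(H+z)^{-2}$ by
\be\label{contour}
Z(t)=\frac{1}{2\pi i\,t}\int_\gamma e^{zt}\,Y(z)\,dz,
\ee
where $\gamma$ is the boundary of the region $|\arg z|\le3\pi/4$, $|z|\ge1/t$. From now on $z$ lies in this sector.

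\subsection{Models}

For unit density, bulk modulus $K$ and shear modulus $G$ we consider two quadratic forms,
\begin{subequations}\label{forms}
\ba
\cE(\uu)&=&\int K|\nabla\!\cdot\uu|^2+2G|\hat\varepsilon|^2,\label{navier}\\
\cE(\uu)&=&\int M|\nabla\!\cdot\uu|^2+G|\nabla\!\times\uu|^2 .\label{hodge}
\ea
\end{subequations}
Here $\hat\varepsilon$ is the traceless strain, and $M=K+\frac43G$ in $d=3$. The first form is ordinary isotropic elasticity. The second gives the decoupled equation of motion used in Ref.~\cite{review}. They agree for constant $G$ but not otherwise.

We say that disorder is of the mass type if
\be\label{mass}
H=\rho^{-1/2}L\,\rho^{-1/2}.
\ee
Here $\rho(\xx)$ is random, and $L$ has a real symmetric $\nu\times\nu$ symbol $L(\kk)\ge lk^2$, which is quadratic in $\kk$. This covers three situations.
\begin{itemize}
\item[--] A random density with constant moduli. Then $L$ is the Lam\'e operator.
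\item[--] The longitudinal sector of (\ref{hodge}). With $X=M^{1/2}\nabla\cdot$, the operator $X^\dagger X$ on longitudinal fields is unitarily equivalent to $XX^\dagger=M^{1/2}(-\nabla^2)M^{1/2}$. Hence $L=-\nabla^2$ and $\rho=1/M$. As noted in Ref.~\cite{ga05}, this includes (\ref{navier}) with a random bulk modulus and constant $G$.
\item[--] The transverse sector of (\ref{hodge}) in $d=2$. There the curl is a scalar, and the same argument gives $\rho=1/G$.
\end{itemize}
Let $w$ be the average of $\tr L(\kk)^{-d/2}$ over unit vectors, and let $\bar\rho=\langle\rho\rangle$. The Debye level and the plateau are
\be
W_0=w\bar\rho^{\,d/2},\qquad W_\infty=w\langle\rho^{d/2}\rangle .
\ee
In this section $\mu$ belongs to $\rho$, which is assumed not to be constant.

\subsection{Comparison with homogeneous media}

We first show that, for $d=2,3$ and any contrast,
\be\label{limits}
|r(t)-W_\infty|\lesssim V(t),\qquad|r(t)-W_0|\lesssim\bar V(t).
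\ee
Put $\cG=(L+z\rho)^{-1}$, and $\cG_\varrho=(L+z\varrho)^{-1}$ for a constant $\varrho$. Define
\ba
\Psi(z)&=&\big\langle\rho(0)\,[\cG-\cG_{\rho(0)}]\big\rangle,\nonumber\\
\bar\Psi(z)&=&\big\langle\rho(0)\,[\cG-\cG_{\bar\rho}]\big\rangle .
\ea
Since $(H+z)^{-1}=\rho^{1/2}\cG\rho^{1/2}$, we have $-\Psi'=Y-Y_\infty$. Integrating by parts in (\ref{contour}) gives
\be\label{inv}
Z(t)-Z_\infty(t)=\frac1{2\pi i}\int_\gamma e^{zt}\Psi(z)\,dz .
\ee
The same formula with $\bar\Psi$ gives the deviation from the Debye spectrum with coefficient $W_0$.

Let $|z|=1$. The form of $L+z\rho$ is then coercive, so $\cG:H^{-1}\to H^1$ is bounded. With $\phi=\rho-\varrho$ the resolvent identity reads
\be\label{resolvent}
[\cG-\cG_\varrho]=-z\!\int\!\kappa_\varrho(\xx)\phi(\xx)\,d\xx
+z^2[\cG_\varrho\phi\,\cG\,\phi\,\cG_\varrho],
\ee
where $\kappa_\varrho(\xx)=\tr\cG_\varrho(\xx)^2$ is even in $\xx$.

For $\Psi$ we take $\varrho=\rho(0)$. Let $e(\xx)$ be the supremum of $|\cG_\varrho(\xx)|^2+|\partial_\varrho\cG_\varrho(\xx)|^2$ over the range of $\rho$. Plancherel's theorem and the Sobolev inequality in the variable $\varrho$ give $\int(1+x^2)e(\xx)d\xx\lesssim1$. Furthermore,
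\be\label{structure}
\langle\phi(\xx)^2\rangle=2\!\int(1-\cos\qq\!\cdot\!\xx)\,d\mu\lesssim(1+x^2)V(1).
\ee
The last term of (\ref{resolvent}) is $\lesssim\int e\,\phi^2$, so it contributes $O(V(1))$.

The first term is only apparently linear in $\phi$. Put $\psi(\varrho,\xx)=\varrho\kappa_\varrho(\xx)$. Stationarity and evenness allow us to exchange the points $0$ and $\xx$. Averaging the two versions yields
\ba
&&\int\big\langle\psi(\rho(0),\xx)\,\phi(\xx)\big\rangle d\xx\\
&&=-\frac12\int\big\langle\{\psi(\rho(\xx),\xx)-\psi(\rho(0),\xx)\}\,\phi(\xx)\big\rangle d\xx .\nonumber
\ea
This is again bounded by $A\int e\langle\phi^2\rangle\lesssim V(1)$.

For $\bar\Psi$ we take $\varrho=\bar\rho$. The first term of (\ref{resolvent}) contributes $-z\int\hat\kappa\,d\mu$, with
\be
\hat\kappa(\qq)=\int\frac{d^dk}{(2\pi)^d}\,\tr\cG_{\bar\rho}(\kk)\cG_{\bar\rho}(\kk+\qq).
\ee
The second is bounded by the mean squared $H^{-1}$ norm of $\phi(\xx)\cG_{\bar\rho}(\xx)$. Both are therefore at most a constant times
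\be\label{bubble}
\int d\mu(\qq)\int\frac{d^dk}{(1+k^2)(1+|\kk+\qq|^2)}\lesssim\bar V(1).
\ee
Rescaling lengths, we obtain for all $z$
\be\label{psibound}
|\Psi|\lesssim|z|^{\frac d2-1}V(1/|z|),\qquad
|\bar\Psi|\lesssim|z|^{\frac d2-1}\bar V(1/|z|).
\ee
On $\gamma$ one has $V(1/|z|)\le V(t)$ and $\bar V(1/|z|)\le(|z|t)^{1/2}\bar V(t)$. Hence (\ref{inv}) gives (\ref{limits}). In particular, $R(T)$ tends to $W_0$ for $T\to0$ and to $W_\infty$ for $T\to\infty$.

\subsection{Three dimensions: equal areas}

{\it Let $d=3$ and $\int q\,d\mu<\infty$. Then, at any contrast,}
\ba\label{area3}
\int_0^\infty\big(R(T)-W_\infty\big)\,dT&=&0,\nonumber\\
\lim_{\epsilon\to0}\int_0^\infty\big(\hat g(\omega)-W_\infty\big)e^{-\epsilon\omega^2}d\omega&=&0 .
\ea
The condition on $\mu$ holds for every mean-square differentiable field.

For the proof we note that $\int_0^\infty t^{-3/2}V(t)\,dt=4\int q\,d\mu$. By (\ref{limits}), $Z-Z_\infty$ is therefore integrable. Its Laplace transform has the same derivative as $\Psi(s)$. Both vanish for $s\to\infty$; for $\Psi$ this follows from (\ref{psibound}), because
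\be
\sqrt s\,V(1/s)=\int q\,\min\Big(\frac{\sqrt s}{q},\frac q{\sqrt s}\Big)d\mu\to0 .
\ee
Thus
\be\label{laplace}
\Psi(s)=\int_0^\infty e^{-st}\big(Z(t)-Z_\infty(t)\big)\,dt .
\ee
By (\ref{psibound}) we also have $\Psi(s)\to0$ for $s\to0$. Hence $\int_0^\infty(r-W_\infty)t^{-3/2}dt=0$. Inserting (\ref{mix}) and substituting $t=S/T^2$ gives the first line of (\ref{area3}). The second line follows from $\int_\epsilon^\infty Z\,dt=(2\pi^2)^{-1}\int\hat g\,e^{-\epsilon\omega^2}d\omega$.

Jensen's inequality gives $W_0<W_\infty$, so $R$ starts below the plateau. This deficit must be repaid. {\it Therefore $C(T)/T^3$ has a global maximum at a finite temperature, higher than both of its limits.} The reduced DOS must exceed the plateau as well.

The area ${\cal A}=\int(\hat g-W_\infty)_+d\omega$ of the peak can be bounded explicitly. Equation (\ref{laplace}) weights $\hat g-W_\infty$ with $\omega^2/(\omega^2+s)\le1$, so ${\cal A}\ge2\pi^2\Psi(s)$. Evaluating $[\cG_{\bar\rho}-\cG_{\rho(0)}]$ gives
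\be
\Psi(s)=\bar\Psi(s)+\frac{\sqrt s}{4\pi}(W_\infty-W_0).
\ee
For $z=s>0$ the last term of (\ref{resolvent}) is nonnegative. Also $\hat\kappa\le\nu/(8l^2q)$, since $\int d^3k\,k^{-2}|\kk+\qq|^{-2}=\pi^3/q$. Hence $\bar\Psi(s)\ge-s\nu J/8l^2$ with $J=\int d\mu/q$. Optimizing over $s$ we find
\be\label{areabound}
{\cal A}\ge\frac{l^2\,(W_\infty-W_0)^2}{4\nu J}\,.
\ee
Only one-point averages and the pair correlation function enter this bound.

\subsection{Two dimensions: the area is an entropy}

In $d=2$ the two levels coincide, $W_0=W_\infty=W=w\bar\rho$. {\it If $\int|\ln q|\,d\mu<\infty$, then, at any contrast,}
\be\label{area2}
\int_0^\infty\big(R(T)-W\big)\frac{dT}T=\frac w2\Big\langle\rho\ln\frac\rho{\bar\rho}\Big\rangle>0 .
\ee

Indeed, the condition makes $\int_0^1V\,dt/t$ and $\int_1^\infty\bar V\,dt/t$ finite. By (\ref{limits}), $Z-Z_\infty$ is integrable, and (\ref{laplace}) follows as before. Now $[\cG_{\bar\rho}-\cG_\varrho]=(w/4\pi)\ln(\varrho/\bar\rho)$, so that
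\be
\Psi(s)=\bar\Psi(s)+\frac w{4\pi}\Big\langle\rho\ln\frac\rho{\bar\rho}\Big\rangle .
\ee
For $s\to0$ the first term vanishes by (\ref{psibound}). By (\ref{mix}), the left side of (\ref{area2}) equals $2\pi\int(Z-Z_\infty)dt$, which completes the proof. The same value is obtained for $\int(\hat g-W)\,d\omega/\omega$, with the regulator $e^{-\epsilon\omega^2}-e^{-\omega^2/\epsilon}$.

For the form (\ref{hodge}) we add the two sectors, assuming the condition on $\mu$ for both $1/G$ and $1/M$. The total area is
\be
\frac12\Big\langle\frac1G\ln\frac{1/G}{\langle1/G\rangle}\Big\rangle
+\frac12\Big\langle\frac1M\ln\frac{1/M}{\langle1/M\rangle}\Big\rangle .
\ee
So in $d=2$ shear disorder always produces a boson peak in this model. Its area does not depend on the geometry of the disorder at all.

The idea behind both rules is that the static Green's function does not depend on the masses. On a lattice this is the familiar mass independence of the classical mean-square displacement \cite{maradudin71}. On closed manifolds it underlies the conformal transformation laws of the regularized trace of the inverse Laplacian, including an entropy term for surfaces \cite{morpurgo96,steiner05,ludewig16}. The estimates (\ref{psibound}) carry it over to infinite random media and to vector waves.

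\section{Fluctuating shear modulus in three dimensions}

\subsection{Model}

We now take $d=3$, unit density, a constant $K>0$ and a non-constant $G(\xx)$. Everything in this section holds for the total spectrum of either form (\ref{forms}). The plateau is
\be
W_\infty=\big\langle2G^{-3/2}+M^{-3/2}\big\rangle .
\ee
We choose units with $\langle G\rangle=1$ and write $G=1+B$ and $m=K+\frac43$. The measure $\mu$ now belongs to $B$, and $\delta=\sup|B|$ is the contrast. Then
\be
H=H_0+\cD^\dagger B\,\cD,
\ee
where $H_0$ has the transverse eigenvalue $k^2$ and the longitudinal eigenvalue $mk^2$. For (\ref{navier}) one has $\cD\uu=\sqrt2\,\hat\varepsilon$. For (\ref{hodge}) one has $\cD\uu=(\nabla\times\uu,\sqrt{4/3}\,\nabla\cdot\uu)$. Comparison with homogeneous media gives $N(\lambda)\asymp\lambda^{3/2}$, so $r(t)$ is bounded.

\subsection{Born approximation}

The second-order term of the heat trace is
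\be
\frac{t^2}2\int_0^1\!du\,\Tr\cD^\dagger B\cD\,e^{-utH_0}\,\cD^\dagger B\cD\,e^{-(1-u)tH_0}.
\ee
The same expansion with a constant $B$ generates the plateau. To second order we thus have
\be\label{born}
r(t)-W_\infty\simeq\int\big\{F(tq^2)-F(0)\big\}\,d\mu,
\ee
\be
F(x)=\frac12\int_0^1\!du\int\frac{d^3k}{\pi^{3/2}}\,k^2k'^2\,\Phi .
\ee
Here $\kk'=\kk+\qq$ and $q^2=x$. Let $\vartheta$ be the angle between $\kk$ and $\kk'$, and put $\alpha=uk^2$ and $\alpha'=(1-u)k'^2$.

In units of $kk'$, the matrix elements for (\ref{navier}) are $\cos\vartheta$ and $\cos2\vartheta$ between transverse waves, $\pm\sin2\vartheta$ for mode conversion, and $2\cos^2\vartheta-\frac23$ between longitudinal waves. For (\ref{hodge}) they are $\cos\vartheta$ and $1$, then $0$, and $\frac43$. Summing the squares gives, for the two forms,
\ba\label{phi}
\Phi_b&=&(2-\sin^2\vartheta)\,e^{-\alpha-\alpha'}+\tfrac{16}9e^{-m(\alpha+\alpha')},\nonumber\\
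\Phi_a&=&\Phi_b-\tfrac43\sin^2\vartheta\,e^{-m(\alpha+\alpha')}\\
&&-\sin^22\vartheta\,(e^{-\alpha}-e^{-m\alpha})(e^{-\alpha'}-e^{-m\alpha'}).\nonumber
\ea
Hence $F_a\le F_b$, with equality at $x=0$, and it suffices to bound $F_b$.

Let $I_\theta(x)$ be the value of $F$ for $\Phi=(1-\theta\sin^2\vartheta)e^{-\alpha-\alpha'}$. Then
\be
F_b(x)=2I_{1/2}(x)+\tfrac{16}9m^{-7/2}I_0(mx).
\ee
With $\sigma=u(1-u)$ and the shift $\kk\to\kk-(1-u)\qq$, the Gaussian integral gives
\be
2I_\theta=\int_0^1\!du\,e^{-\sigma x}\Big\{\tfrac{15}4+(\tfrac32-\theta)x-5\sigma x+\sigma^2x^2\Big\}.
\ee
The function $E(x)=\int_0^1e^{-\sigma x}du$ obeys $4xE'+(2+x)E=2$, as is seen by integrating $\partial_u\{(1-2u)e^{-\sigma x}\}$. Eliminating its derivatives we get
\be\label{itheta}
2I_\theta=\frac74-\frac x8+\Big\{2+\big(\tfrac12-\theta\big)x+\frac{x^2}{16}\Big\}E(x).
\ee
The slopes $I_0'(0)=\frac1{48}$ and $I_1'(0)=-\frac{23}{48}$ reproduce the scalar gradient coefficients of Ref.~\cite{ga05}.

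We claim that $I_{1/4}(x)\le I_{1/4}(0)=\frac{15}8$. By (\ref{itheta}) this means $E\le U$, where $U=(32+2x)/(32+4x+x^2)$. One finds
\be
4xU'+(2+x)U-2=\frac{4x\,(160-36x+5x^2)}{(32+4x+x^2)^2}\ge0,
\ee
because $36^2<4\cdot5\cdot160$. So $x^{1/2}e^{x/4}(U-E)$ increases from zero, which proves the claim.

It follows that $I_\theta\le\frac{15}8+\frac12(\frac14-\theta)xE$. Using $m\ge1$ and $E(mx)\le E(x)$ we arrive at
\be\label{kernel}
F(0)-F(x)\ge\Big(\frac14-\frac29\Big)xE(x)\ge\frac1{48}\min(1,x).
\ee
In the last step we used $xE\ge2(1-e^{-x/2})\ge\frac34\min(1,x)$. The Born term (\ref{born}) is thus at most $-V(t)/48$, for every correlation function.

\subsection{All orders at small contrast}

{\it There is a $\delta_0>0$, depending only on $m$, such that for every field with $\delta\le\delta_0$ and for all $T$}
\be\label{nopeak}
W_\infty-R(T)\asymp V(1/T^2)>0 .
\ee
{\it The constants depend only on $m$.} No smoothness is required. The inequality $R<W_\infty$ is a variable-coefficient analogue of Kac's bound for the heat trace of a domain \cite{kac51}.

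At high temperature $V$ is much smaller than the variance of $B$. We must therefore show that the higher orders are small compared with $V$ itself.

Let $|z|=1$ and $\chi=\cD(H_0+z)^{-1}\cD^\dagger$, and write $\chi_j=\partial_z^j\chi$ for $j=0,1,2$. The symbol $\chi_j(\kk)$ is even. Together with its $\kk$ derivatives up to order four, it is $\lesssim(1+k^2)^{-j}$. So $\chi_j$ maps $H^s$ to $H^{s+2j}$.

We differentiate the Neumann series of $(H+z)^{-1}$ once with respect to $z$. Each term then decays like $k^{-4}$ and has a finite trace by H\"older's inequality. Rotating the factors gives
\be\label{series}
Y=Y_0+\sum_{n\ge1}(-1)^n\,\Tr\partial_z\big\{B\chi_1(B\chi)^{n-1}\big\}.
\ee
The $n$th term is a sum of $n$ words
\be
{\cal W}(B)=\Tr B\chi_{j_1}\cdots B\chi_{j_n},\qquad\textstyle\sum_ij_i=2 .
\ee
The series for $Y_\infty$ contains the same words with $B$ frozen at the value $B(0)$ and then averaged. For $n=1$ the two agree. We now show that for $n\ge2$
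\be\label{word}
\big|{\cal W}(B)-\langle{\cal W}(B(0))\rangle\big|\le A^n\delta^{n-2}V,\qquad V=V(1).
\ee

We split $B=B_<+B_>$. Here $B_<$ is the convolution of $B$ with a fixed smooth, even probability density of compact support. Both parts, and the derivatives of $B_<$ up to order four, are $\lesssim\delta$. From the spectral representation,
\be\label{lowhigh}
\langle B_>^2\rangle\lesssim V,\qquad\langle|\nabla^iB_<|^2\rangle\lesssim V\quad(1\le i\le4).
\ee
Multiplication by $B_<$ has norm $\lesssim\delta$ on $H^s$ for $|s|\le2$. The word and its frozen version each split into $2^n$ terms, which fall into three groups.

{\it (1) At least two factors $B_>$.} These factors cut the cyclic word into arcs $X=\chi B_<\chi\cdots\chi$. An arc carrying one $z$ derivative maps $L^2$ to $H^2$, and the kernel formula for the trace gives
\be
\|B_>X\|_2^2\lesssim\langle B_>^2\rangle\,\sup\|X\|_{L^2\to H^2}^2 .
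\ee
If the two derivatives sit in different arcs, we use this estimate twice. If they sit in the same arc, that arc maps $H^{-2}$ to $H^2$. We then write $B_>XB_>$ as the product of $B_>X(1-\nabla^2)$ and $(1-\nabla^2)^{-1}B_>$, and use the estimate for each factor. The remaining factors are bounded on $L^2$. So the term is at most $A^n\delta^{n-2}V$, and the same bound holds for its frozen version.

{\it (2) One factor $B_>$.} The term is $\langle B_>(0)[X]\rangle$, where $X$ is an arc with $n-1$ factors $B_<$. The frozen term has $X_0$ instead of $X$, with $B_<$ replaced by $b_0=B_<(0)$. Put $\beta=B_<-b_0$ and $\Omega=(1+x^2)^2$, and let
\be
\Theta=\max_{i\le2}\,\sup_\xx|\nabla^i\beta(\xx)|/\Omega(\xx).
\ee
The local Sobolev inequality, Eq.~(\ref{lowhigh}) and $\langle\beta(\xx)^2\rangle\lesssim x^2V$ give
\be
\langle\Theta^2\rangle\lesssim\sum_{i\le4}\int\frac{\langle|\nabla^i\beta|^2\rangle}{\Omega^2}\,d\xx\lesssim V .
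\ee
Since $\Omega$ is a polynomial of degree four, the Leibniz rule shows that the $\chi_j$ and $B_<$ obey the same bounds on the weighted spaces $\Omega^{\pm1}H^s$ as on $H^s$. A factor $\beta$ raises the power of $\Omega$ by one and has norm $\lesssim\Theta$. The delta function lies in $\Omega^{-1}H^{-2}$, and evaluation at the origin is bounded on $\Omega H^2$. An arc may therefore contain up to two factors $\beta$, each of which replaces a factor $\delta$ in its bound by $\Theta$.

Replacing the $B_<$ by $b_0$ one at a time gives $|[X]-[X_0]|\le A^n\delta^{n-2}\Theta$. The Cauchy-Schwarz inequality then yields the bound (\ref{word}) for this group.

{\it (3) No factor $B_>$.} The difference to be bounded is $\langle b_0([X]-[X_0])\rangle$. We carry out the replacement twice. The terms with two factors $\beta$ contribute at most $A^n\delta^{n-2}\langle\Theta^2\rangle$.

There remain $n-1$ terms $\langle b_0^{n-1}[P\beta Q]\rangle$, where $P$ and $Q$ are products of the $\chi_j$ alone. In Fourier space, $[P\beta Q]$ is the value at the origin of $B_<$ filtered with $h(\qq)-h(0)$, where
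\be
h(\qq)=\int\frac{d^3k}{(2\pi)^3}\,\tr P(\kk+\qq)Q(\kk).
\ee
This function is even and its second derivatives are bounded by $A^n$. Hence $|h(\qq)-h(0)|\le A^nq^2$. The Cauchy-Schwarz inequality for the cross spectrum of $B_<^{n-1}$ and $B_<$ bounds the term by
\be
A^n\big\langle|\nabla B_<^{n-1}|^2\big\rangle^{1/2}\big\langle|\nabla B_<|^2\big\rangle^{1/2}\le A^n\delta^{n-2}V .
\ee
This completes the proof of (\ref{word}).

For small $\delta$ the terms $n\ge3$ of $Y-Y_\infty$ thus sum to $O(\delta V)$. For general $z$, rescaling turns this into $O(\delta|z|^{-1/2}V(1/|z|))$. With (\ref{contour}) we obtain
\be\label{uniform}
r(t)-W_\infty=\int\big\{F(tq^2)-F(0)\big\}d\mu+O\big(\delta V(t)\big),
\ee
uniformly in $t$ and in the microstructure. By (\ref{word}) with $n=2$ the Born term is $O(V(t))$. Together with (\ref{kernel}) this gives $W_\infty-r(t)\asymp V(t)$ for $\delta\le\delta_0$. Finally, $V(St)/V(t)$ lies between $\min(1,S)$ and $\max(1,S)$, so (\ref{mix}) gives (\ref{nopeak}).

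\subsection{Arbitrary contrast: Debye level and plateau}

We now drop the restriction on $\delta$. First we show that the Debye level always lies below the plateau:
\be\label{reuss}
\limsup_{T\to0}R(T)\le W_R<W_\infty .
\ee
Write either form (\ref{forms}) as $\int\varepsilon\cdot{\sf C}\,\varepsilon$, where $\varepsilon$ is the strain or the pair of divergence and curl. Let $\bar H$ be the homogeneous Reuss medium \cite{hill52} with $\bar{\sf C}=\langle{\sf C}^{-1}\rangle^{-1}$. Then $W_R$ is defined as its Debye coefficient.

For a force $f$ let $\bar\uu=(\bar H+s)^{-1}f$, and let $\Sigma f=\bar{\sf C}\varepsilon(\bar\uu)$ be the corresponding stress. Completing the square gives
\ba
(f,(H+s)^{-1}f)&=&\sup_\uu\big\{2\,{\rm Re}(f,\uu)-\cE(\uu)-s\|\uu\|^2\big\}\nonumber\\
&\le&(\Sigma f,{\sf C}^{-1}\Sigma f)+s\|\bar\uu\|^2 .
\ea
Hence $(H+s)^{-1}\le(\bar H+s)^{-1}+X$ with $X=\Sigma^\dagger({\sf C}^{-1}-\langle{\sf C}^{-1}\rangle)\Sigma$. Since $|\Sigma(\kk)|^2\lesssim1/(k^2+s)$, Eq.~(\ref{bubble}), applied to the compliances, gives $\|X\|_2^2=o(s^{-1/2})$ for $s\to0$.

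The number of eigenvalues of $X$ above $\epsilon/2s$ is therefore $o(s^{3/2})$ per volume. Counting the eigenvalues of $(H+s)^{-1}$ above $1/2s$ we find
\be
N(s)\le\bar N\Big(\frac{1+\epsilon}{1-\epsilon}\,s\Big)+o(s^{3/2})
\ee
for every $0<\epsilon<1$. This proves the first inequality in (\ref{reuss}).

The second is Jensen's inequality. For (\ref{hodge}) it is applied to the function $y^{3/2}$, with $y=1/G$ and $y=1/M$. For (\ref{navier}) it is applied to $2y^{3/2}+\{y/(Ky+\frac43)\}^{3/2}$ with $y=1/G$. The second derivative of this function is at least
\be
\tfrac32y^{-1/2}-\frac{4Ky^{1/2}}{(Ky+\frac43)^{7/2}}\ge\tfrac34y^{-1/2}>0 .
\ee

Next we consider high temperatures. From here on $G$ is smooth, meaning that each of its derivatives is bounded. The heat kernel of an elliptic system has a local short-time expansion on the diagonal. Its coefficient of relative order $t^j$ is a universal expression in the coefficients, containing $2j$ derivatives \cite{gilkey95}. By isotropy, the term of order $t$ is a combination of $\nabla^2G$ and $|\nabla G|^2$ with prefactors depending on $G$. After averaging and integrating by parts,
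\be\label{gradient}
r(t)=W_\infty+t\,\big\langle b(G)|\nabla G|^2\big\rangle+O(t^2)
\ee
with a universal function $b$.

To find $b$ we apply both (\ref{uniform}) and (\ref{gradient}) to $G=G_0\{1+\epsilon\cos(\qq\cdot\xx+\varphi)\}$ with a random phase $\varphi$. We let first $t\to0$ and then $\epsilon\to0$. The result is $b(G)=G^{-5/2}F'(0)$, evaluated at $m=M/G$. This is negative by (\ref{kernel}). Explicitly, (\ref{phi}) gives for the two forms
\ba
b_a&=&-\frac{59}{24G^{5/2}}-\frac{71}{27M^{5/2}}+\frac83\,\frac{G^{-3/2}-M^{-3/2}}{M-G}\,,\nonumber\\
b_b&=&-\frac{11}{24G^{5/2}}+\frac1{27M^{5/2}}\,.
\ea
The negative sign for shear disorder was stated in Ref.~\cite{ga05}. Since $r$ is bounded, (\ref{mix}) and (\ref{gradient}) show that there is a $T_0$ with
\be\label{hightemp}
W_\infty-R(T)\asymp T^{-2}\qquad(T\ge T_0).
\ee
The upper bound in (\ref{hightemp}) holds for all $T$.

\subsection{Debye cutoff and the boson peak}

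A solid has a finite number of modes per volume. We impose this in Debye's way, by restricting the form $\cE$ to displacements with wavenumbers $k\le k_D$. The homogeneous medium then has no van-Hove singularity and no peak.

We keep the statistics of $G$ fixed on the scale $\xi$, which we take as the unit of length. The cutoff is then $\Lambda=k_D\xi$, and quantities of the restricted model carry the index $\Lambda$.

{\it For a smooth shear modulus of any contrast and all sufficiently large $\Lambda$, the maximum of $R_\Lambda$ over $T\ge T_0$ is attained at a temperature $T_{BP}>T_0$ with}
\be\label{bp}
T_{BP}\asymp\frac\Lambda{\ln\Lambda}\,,\qquad
W_\infty-R_\Lambda(T_{BP})\asymp\Big(\frac{\ln\Lambda}\Lambda\Big)^2 .
\ee
{\it It exceeds the Debye level by a factor of at least $W_\infty/W_R-o(1)>1$. For $\delta\le\delta_0$ it is the global maximum.}

The proof compares $N_\Lambda$ with $N$ and uses
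\be\label{cfromn}
C(T)=-\int_0^\infty N(\lambda)\,\partial_\lambda c(\sqrt\lambda/T)\,d\lambda .
\ee
By the min-max principle $N_\Lambda\le\min(N,n_D)$, where $n_D=\Lambda^3/2\pi^2$. In particular $R_\Lambda\le R$. For $\lambda\ge A\Lambda^2$ we have $N\ge2n_D$. With $c(x)\ge e^{-x}$, Eq.~(\ref{cfromn}) then gives
\be
R-R_\Lambda\gtrsim(\Lambda/T)^3e^{-A\Lambda/T}.
\ee
Also $R_\Lambda\lesssim(\Lambda/T)^3$, which takes care of $T\gg\Lambda$. Combining these bounds with (\ref{hightemp}),
\be\label{lower}
W_\infty-R_\Lambda(T)\gtrsim T^{-2}+e^{-A\Lambda/T}\qquad(T\ge T_0).
\ee

For the opposite bound we use the IMS localization formula \cite{cfks87} in wavenumber space. Let $f_1$ and $f_2$ be smooth, real, even functions of $\kk/\Lambda$ with $f_1^2+f_2^2=1$. Let $f_1=1$ for $k\le\Lambda/2$ and $f_2=1$ for $k\ge\Lambda$. They commute with $\cD$ and $H_0$, and
\be
\sum_if_iBf_i-B=-\frac12\sum_i\big[f_i,[f_i,B]\big],
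\ee
where the brackets now denote commutators. Let $\check f$ be the real-space kernel of $f_1$ or of $f_2-1$. After symmetrization, the double commutator transfers amplitude from $\xx$ to $\xx+{\bf y}+{\bf y}'$ with the weight $\check f({\bf y})\check f({\bf y}')$ times
\be
B(\xx+{\bf y}+{\bf y}')-B(\xx+{\bf y})-B(\xx+{\bf y}')+B(\xx).
\ee
This difference is $\lesssim yy'$, so the double commutator has norm $\lesssim\Lambda^{-2}$. Since $\|\cD\uu\|^2\lesssim\cE(\uu)$, we get
\be
\cE(f_1\uu)+\cE(f_2\uu)\le\eta\,\cE(\uu),\qquad\eta=1+A\Lambda^{-2}.
\ee

Now let $\uu$ lie in the spectral subspace $H\le\lambda/\eta$, with $\lambda<G_{\min}\Lambda^2/4$. The left side is then at most $\lambda\|f_1\uu\|^2+\lambda\|f_2\uu\|^2$, while $\cE(f_2\uu)\ge\frac14G_{\min}\Lambda^2\|f_2\uu\|^2$. Hence $f_1$ is injective on this subspace and $\cE(f_1\uu)\le\lambda\|f_1\uu\|^2$. As $f_1\uu$ respects the cutoff,
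\be
N_\Lambda(\lambda)\ge N(\lambda/\eta)\qquad(\lambda<G_{\min}\Lambda^2/4).
\ee
In (\ref{cfromn}) the remaining range of $\lambda$ contributes at most $AT^3e^{-a\Lambda/T}$. Therefore $C_\Lambda(T)\ge C(T/\sqrt\eta)-AT^3e^{-a\Lambda/T}$, and with (\ref{hightemp})
\be\label{upper}
W_\infty-R_\Lambda(T)\lesssim T^{-2}+\Lambda^{-2}+e^{-a\Lambda/T}.
\ee

At $T=a\Lambda/(2\ln\Lambda)$ the right side of (\ref{upper}) is $\lesssim(\ln\Lambda/\Lambda)^2$. At the maximum, both terms of (\ref{lower}) must be at least as small. The first forces $T_{BP}\gtrsim\Lambda/\ln\Lambda$ and the second forces $T_{BP}\lesssim\Lambda/\ln\Lambda$. Inserting this into (\ref{lower}) completes the proof of (\ref{bp}).

The statement on the Debye level follows from $R_\Lambda\le R$ and (\ref{reuss}). For $\delta\le\delta_0$, Eq.~(\ref{nopeak}) keeps $R_\Lambda$ a fixed distance below $W_\infty$ for all $T\le T_0$. The maximum is then global.

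\section{Discussion and conclusions}

The central claim of heterogeneous-elasticity theory survives the removal of the mean-field approximations. A smoothly fluctuating shear modulus produces a boson peak at any contrast once $k_D\xi$ is large, which is the regime in which a continuum description is justified. No negative moduli, nearby instability or van-Hove singularity are needed.

The dependence on the correlation length, however, differs from that found in SCBA and CPA \cite{schirm07,review}. The height of the peak (\ref{bp}) saturates at the value $W_\infty$, which is fixed by the one-point distribution of $G$. In physical units its position is
\be
T_{BP}\asymp\frac{vk_D}{\ln(k_D\xi)}\,.
\ee
For $\delta\le\delta_0$ the scale $v/\xi$ marks only the rise from the Debye level to the plateau. A length $v/T_{BP}$ read off from the peak is then not the correlation length of the shear modulus.

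Mass-type disorder behaves differently. There the peak needs no cutoff, so that its position scales with $v/\xi$, and its area is constrained by the sum rules (\ref{area3}) and (\ref{area2}). In the decoupled equations of Ref.~\cite{review}, shear disorder acts in this way on the longitudinal waves in $d=3$ and on all waves in $d=2$. Since the sum rules contain no adjustable parameter, they can serve as tests for any improved effective-medium scheme.

Several questions remain open. We have not computed $\delta_0$. For larger contrast we have not excluded a second, possibly higher maximum near $v/\xi$, and (\ref{nopeak}) does not exclude local maxima below the plateau. The rule (\ref{area3}) does not cover sharp interfaces, for which $\int q\,d\mu$ diverges. Our statements on height and position concern $C(T)/T^3$; the DOS is constrained through its averages and the area rules. The velocity dip, the sound attenuation and the regime $k_D\xi\sim1$ have not been treated.

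In conclusion, the boson peak of a heterogeneous elastic medium can be established without SCBA or CPA. For mass-type disorder it is enforced by a sum rule. For shear disorder in three dimensions it arises where the plateau of the continuum meets the finite number of modes of the solid.

\end{document}
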